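\documentclass[pre,aps,twocolumn,reprint]{revtex4-2}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\yD}{y_{\rm D}}

\begin{document}

\title{Flatness-based control of nonlinear complex networks with a single sensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing flatness-based schemes for networks of R\"ossler oscillators need one measurement site for every one or two actuated nodes. Here we prove that one scalar sensor, placed at any node, is enough. For every connected network, every positive coupling strength and every set of actuated nodes, an explicit probing signal of arbitrarily small amplitude and duration makes the states of all actuated nodes recoverable from that sensor, so that the full-state flat control law can be reproduced exactly. We then construct a feedback controller whose error, under measurement and dynamical noise of amplitude $\eta$, decays exponentially to a level of order $\sqrt\eta$. This requires no further assumption when all nodes are actuated, and two stability conditions on the pinned regime otherwise. The exponent $1/2$ is optimal: on a weakly coupled star of $N$ nodes there are targets for which no controller improves it, even with the complete states of $N-3$ nodes available.
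\end{abstract}

\maketitle

\begin{quotation}
{\bf
An actuator can also serve to collect information. When a nonlinear oscillator is slightly perturbed, its response depends on its state, and the coupling carries that response to the rest of the network. We show that, if each actuator uses its own set of frequencies, a single sensor can tell all these responses apart, however large or symmetric the network is. The number of sensors then no longer limits which regimes can be imposed. It does affect the sensitivity to noise, and we determine the exponent of this effect.
}
\end{quotation}

\section{Introduction}

Steering a network of chaotic units toward a prescribed regime requires information about its state, and measurement sites are often scarce. Sendi\~na-Nadal, Leyva, Barbot and Letellier \cite{Source} recently addressed this problem for diffusively coupled R\"ossler oscillators using differential flatness \cite{Fliess}. Their node-wise scheme measures every actuated node. Their pairwise scheme, which rests on earlier observability studies \cite{Sendina19,Sendina22}, measures two variables at one node of each actuated pair. For $n_{\rm c}$ actuated nodes it thus uses $n_{\rm c}$ signals at $n_{\rm c}/2$ sites. In their simulations this saving reduces accuracy, and a gain inversely proportional to the coupling produces large inputs or unbounded trajectories when the coupling is weak.

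There are well-known obstacles to using fewer sensors. A linear network needs at least as many as the largest geometric multiplicity of its eigenvalues \cite{Yuan}, and symmetries also degrade observability in nonlinear networks \cite{Whalen}. If two unmeasured leaves of a star receive the same input, exchanging their states changes no measurement, so passive reconstruction of a star needs at least $N-2$ sites. For consensus networks with one input, Zelazo and Faulwasser \cite{Zelazo} showed that symmetries about the input node exclude flatness near synchronized equilibria, and that a node output is flat only on a path. One observed node can suffice when the equations are generic \cite{Joly,Angulo}, but identical oscillators on a given graph are not generic.

A different line of work uses the input to gain information. Analytic systems admit universal inputs, which separate all the states that any input can separate \cite{Sussmann}, and injected signals can supply virtual measurements \cite{Combes}. For observable systems, time-varying output feedback yields local stabilization \cite{Coron}, and alternating between observation and control yields semiglobal practical stabilization \cite{Shim}. Exponential stabilization is known under observability at the target \cite{Andrieu}, and perturbed feedback laws have been studied for some systems that lack it \cite{Brivadis}. These results do not settle the network problem. A synchronous target can be unobservable on a symmetric graph, and under partial actuation some states may be indistinguishable for every input.

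This study reduces the sensing requirement of Ref.~\cite{Source} to one signal at one arbitrary site, with the same node equations, coupling and actuators. The mechanism is the product $xz$ in the R\"ossler equations, which is pruned from the fluence graph in that work. We prove exact reproduction of the full-state law, convergence under noise, and a matching lower bound on the error. Unlike the schemes of Ref.~\cite{Source}, our controller is centralized and uses a model of the network.

Section~\ref{sec:frame} presents the model, the observability analysis and the probing signal. Section~\ref{sec:results} contains the three theorems, and Sec.~\ref{sec:concl} discusses their scope.

\section{Theoretical framework and performance measures}
\label{sec:frame}

\subsection{Network model and flat control law}

As in Ref.~\cite{Source}, the nodes $i=1,\dots,N$ obey
\begin{equation}
\begin{aligned}
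\dot x_i&=-y_i-z_i,\\
\dot y_i&=x_i+(My)_i,\qquad M=aI-dL,\\
\dot z_i&=b+z_i(x_i-c)+u_i .
\end{aligned}
\label{eq:net}
\end{equation}
Here $a,b,c,d>0$, and $L$ is the Laplacian of a connected undirected graph with positive weights. Reference~\cite{Source} takes $(a,b,c)=(0.432,2,4)$. The input $u_i$ vanishes outside a nonempty set $\cC$ of actuated nodes. The only measured variable is $y_s$, where the node $s$ is arbitrary and need not belong to $\cC$.

With $X=(x,y,z)\in\R^{3N}$, and allowing for noise, we write the dynamics and the measurement as
\begin{equation}
\dot X=F(X)+Gu+w(t),\qquad Y=y_s+\nu(t).
\label{eq:noisy}
\end{equation}
The unknown measurable functions $w$ and $\nu$ satisfy $|w|\le\eta$ and $|\nu|\le\eta$, where $|\cdot|$ is the Euclidean norm. A controller is any deterministic causal rule that produces $u$ from the measurements.

The target $\yD(t)$ is a nonconstant component of a known $T$-periodic solution $X_{\rm D}(t)$ of a polynomial system in $\R^3$. An example is the period-4 R\"ossler driver of Ref.~\cite{Source}, for which $a$ is replaced by $a_{\rm D}=0.38$.

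Let $\cL_F$ denote the Lie derivative along $F$. We have
\begin{equation}
\begin{aligned}
\cL_Fy_j&=x_j+(My)_j,\\
\cL_F^2y_j&=-y_j-z_j+(Mx+M^2y)_j,
\end{aligned}
\label{eq:coords}
\end{equation}
so that $\dddot y_j=\cL_F^3y_j-u_j$ in the absence of noise. For $\lambda>0$ and $j\in\cC$, the full-state law
\begin{equation}
u_j=k_j(t,X)=\sum_{l=0}^{3}\binom3l\lambda^{3-l}\bigl(\cL_F^ly_j-\yD^{(l)}\bigr)
\label{eq:ideal}
\end{equation}
therefore gives
\begin{equation}
\Bigl(\frac{\rm d}{{\rm d}t}+\lambda\Bigr)^3(y_j-\yD)=0 .
\label{eq:error}
\end{equation}
We call the noise-free network under Eq.~\eqref{eq:ideal} the \emph{ideal loop}. It achieves exactly the objective that node-wise control approximates.

By Eq.~\eqref{eq:coords}, the errors $y_j-\yD$ for $j\in\cC$, their first two derivatives, and the states of the non-actuated nodes form global affine coordinates. In these coordinates the ideal loop is a cascade, in which Eq.~\eqref{eq:error} drives the non-actuated nodes.

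\subsection{Observability from a single node}

Let $r_i$ be the number of edges on a shortest path from $s$ to $i$, and put $q_i=x_i-c$. The following identities describe how an input at node $i$ affects the sensor.

\begin{lemma}\label{lem:echo}
Let $v(t)$ be a smooth input, and set $\cL=\partial_t+\cL_{F+Gv(t)}$ and $h_k=\cL^ky_s$. For each node $i$ there are constants $m_i>0$, $m_i'$ and $m_i''$ such that
\begin{align}
\partial_{z_i}h_{r_i+2}&=-m_i,\label{eq:e0}\\
\partial_{z_i}h_{r_i+3}&=-m_iq_i-m_i',\label{eq:e1}\\
\partial_{z_i}h_{r_i+4}&=m_i(y_i+2z_i-q_i^2)-m_i'q_i-m_i''.\label{eq:e2}
\end{align}
\end{lemma}

\begin{proof}
Denote the derivatives of $h_k$ with respect to $x_i,y_i,z_i$ by $\alpha_{k,i},\beta_{k,i},\gamma_{k,i}$. Differentiating $h_{k+1}=\cL h_k$ gives
\begin{align*}
\alpha_{k+1,i}&=\beta_{k,i}+z_i\gamma_{k,i}+\cL\alpha_{k,i},\\
\beta_{k+1,i}&=-\alpha_{k,i}+\textstyle\sum_l\beta_{k,l}M_{li}+\cL\beta_{k,i},\\
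\gamma_{k+1,i}&=-\alpha_{k,i}+q_i\gamma_{k,i}+\cL\gamma_{k,i}.
\end{align*}
At $k=0$ all of them vanish except $\beta_{0,s}=1$. Since $M_{li}\ne0$ implies $r_l\ge r_i-1$, induction on $k$ shows that
\begin{itemize}
\item $\beta_{k,i}$ is zero for $k<r_i$ and constant for $k\le r_i+2$;
\item $\alpha_{k,i}$ is zero for $k\le r_i$ and constant for $k\le r_i+2$;
\item $\gamma_{k,i}$ is zero for $k\le r_i+1$.
\end{itemize}
Let $m_i,m_i',m_i''$ be the values of $\beta_{k,i}$ at $k=r_i,r_i+1,r_i+2$. Then $m_s=1$, and $m_i=\sum_{l:\,r_l=r_i-1}m_lM_{li}$ for $i\neq s$. The off-diagonal entries of $M$ are positive on edges and zero elsewhere, so $m_i>0$.

Dropping the index $i$, the recursion now gives $\alpha_{r+1}=m$, $\alpha_{r+2}=m'$ and $\gamma_{r+2}=-m$. Next, $\alpha_{r+3}=m''-mz$ and $\gamma_{r+3}=-m'-mq$. One more step, with $\cL q=-y-z$, gives Eq.~\eqref{eq:e2}.
\end{proof}

Equation~\eqref{eq:e0} is the analogue of the shortest-path formula for the relative degree of consensus networks \cite{Zelazo}. What we need are the next two orders. They depend on the state of node $i$ and on no other node, not even those lying between $i$ and the sensor.

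Let $\cO$ be the observation algebra, that is, the smallest algebra of real polynomials in $X$ that contains the constants and $y_s$ and is closed under $\cL_F$ and under $\partial_{z_j}$ for $j\in\cC$. Apply Lemma~\ref{lem:echo} with $v=0$ to a node $j\in\cC$. Equation~\eqref{eq:e1} gives $x_j\in\cO$, and hence $y_j+z_j=-\cL_Fx_j\in\cO$. Equation~\eqref{eq:e2} gives $y_j+2z_j\in\cO$. Using also Eq.~\eqref{eq:ideal}, we obtain
\begin{equation}
x_j,\ y_j,\ z_j,\ k_j(t,\cdot)\in\cO\qquad(j\in\cC).
\label{eq:inO}
\end{equation}
Two states are called \emph{equivalent} if every element of $\cO$ takes the same value at both.

\subsection{Probing signal}

We now construct one input that reveals all of $\cO$. Let $n=12N+4$ and
\begin{equation}
p_j(t)=\frac1n\sum_{k=1}^n\cos\omega_{jk}t,\qquad j\in\cC,
\label{eq:probe}
\end{equation}
where the positive numbers $\omega_{jk}$ are linearly independent over the rationals. Square roots of distinct primes are one choice. The next lemma gives an explicit substitute, for polynomial systems, for the generic inputs of Ref.~\cite{Sussmann}. Its proof counts transcendence degrees, a tool familiar from identifiability theory \cite{Hong}.

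\begin{lemma}\label{lem:probe}
Let $Z(t)\in\R^D$, with $D<n$, solve $\dot Z=B_0(Z)+\sum_jp_j(t)B_j(Z)$ on an open interval, where the $B$'s are polynomial vector fields. If polynomials $R_0,R_j$ satisfy
\begin{equation}
R_0(Z(t))+\sum_{j\in\cC}p_j(t)R_j(Z(t))\equiv0,
\label{eq:rel}
\end{equation}
then $R_0(Z(t))\equiv0$ and $R_j(Z(t))\equiv0$ for all $j\in\cC$.
\end{lemma}

\begin{proof}
We work in the field of fractions of the complex-valued analytic functions on the interval. The functions $e^{{\rm i}\omega_{jk}t}$ are algebraically independent over $\mathbb C$, because distinct monomials in them are exponentials with distinct frequencies.

Suppose that $R_l(Z(t))\not\equiv0$ for some $l\in\cC$. Let $\mathbb K$ be the field generated over $\mathbb C$ by the $e^{{\rm i}\omega_{jk}t}$ with $j\ne l$, and let $\mathbb K'=\mathbb K(Z_1,\dots,Z_D)$. Solving Eq.~\eqref{eq:rel} for $p_l$ shows that $p_l\in\mathbb K'$. The components of $\dot Z$ then lie in $\mathbb K'$, so this field is closed under differentiation. It thus contains $p_l,\dot p_l,\dots,p_l^{(2n-1)}$. Inverting a Vandermonde matrix, it contains all $n$ functions $e^{{\rm i}\omega_{lk}t}$, which are algebraically independent over $\mathbb K$. This is impossible, since $\mathbb K'$ is generated over $\mathbb K$ by $D<n$ elements. Hence every $R_j(Z(t))$ vanishes, and so does $R_0(Z(t))$.
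\end{proof}

\subsection{Reference regime and performance metrics}

We measure performance by the distance to the regime that the ideal loop reaches with full information. For the results with noise we assume the following.
\begin{itemize}
\item[(H1)] The ideal loop has a $T$-periodic solution $X^\circ$ whose Floquet multipliers lie in the open unit disk.
\item[(H2)] Either all nodes are actuated, or the period average of $x_j^\circ$ is less than $c$ for each $j\in\cC$.
\end{itemize}
The corresponding input is $u^\circ(t)=k(t,X^\circ(t))$.

When all nodes are actuated, Eq.~\eqref{eq:error} shows that both conditions hold and that the basin of $X^\circ$ is $\R^{3N}$. Each node then follows
\begin{equation}
y^*=\yD,\quad x^*=\dot y_{\rm D}-a\yD,\quad z^*=-\yD-\dot x^*,
\label{eq:star}
\end{equation}
with input $u^*=\dot z^*-b-z^*(x^*-c)$.

Under partial actuation, (H1) is the usual requirement of pinning control \cite{Sorrentino}: the non-actuated nodes must follow the pinned ones stably. One case in which both conditions can be verified is the following. If $c^2>4ab$, an isolated node has an equilibrium $(\bar x,\bar y,\bar z)$ with $\bar z>0$ and $\bar x-c=-b/\bar z$. Let $M'$ be the restriction of $M$ to the non-actuated nodes, and take $d$ large enough for $M'$ to be negative definite. With $y_j=\bar y$ on $\cC$, the linearized dynamics of the non-actuated nodes satisfies
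\[
\tfrac12\dot W=\Delta y\cdot M'\Delta y-b|\Delta z|^2/\bar z^2,
\]
where $W=|\Delta x|^2+|\Delta y|^2+|\Delta z|^2/\bar z$. Since $\Delta y\equiv\Delta z\equiv0$ forces $\Delta x\equiv0$, LaSalle's principle gives exponential stability. By the implicit function theorem, (H1) and (H2) hold for all $T$-periodic targets close enough to $\bar y$, even if $\cC$ is a single node.

We also use the metrics of Ref.~\cite{Source}. The control error $C$ is the mean distance from the nodes to the driver, the synchronization error $S$ is the mean distance between nodes, and the energy $U$ is $N^{-1}\sum_ju_j^2$. Each is averaged over long times.

\section{Results}
\label{sec:results}

\subsection{Exact control from one sensor}

\begin{theorem}\label{th:exact}
Let $\eta=0$, and let the connected graph, $d>0$, $\cC$, $s$, $\eps>0$ and $\tau>0$ be arbitrary. Suppose that two solutions $X$ and $\hat X$ with input $u=\eps p$ have the same $y_s$ on $[0,\tau]$.
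\begin{enumerate}
\item[(i)] The states $X(t)$ and $\hat X(t)$ are equivalent on $[0,\tau]$. In particular, they agree at every actuated node.
\item[(ii)] Equivalent states remain equivalent under any common piecewise analytic input, as long as both solutions exist.
\item[(iii)] If both receive $u=k(t,\hat X(t))$ for $t\geq\tau$, then $X$ is a solution of the ideal loop as long as both exist. They exist for all time if $z_i(0),\hat z_i(0)\ge0$ at the non-actuated nodes.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The polynomials $h$ with $h(X(t))=h(\hat X(t))$ on $[0,\tau]$ form an algebra containing $y_s$. For such an $h$, differentiation in time gives
\[
\bigl[\cL_Fh\bigr]+\eps\sum_{j\in\cC}p_j(t)\bigl[\partial_{z_j}h\bigr]=0,
\]
where $[g]=g(X(t))-g(\hat X(t))$. By Lemma~\ref{lem:probe} with $Z=(X,\hat X)$ and $D=6N$, each bracket vanishes. The algebra is therefore closed under $\cL_F$ and the $\partial_{z_j}$, so it contains $\cO$. Equation~\eqref{eq:inO} gives the agreement at actuated nodes.

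(ii) Take $h\in\cO$ and a closed interval on which $u$ is analytic. Each time derivative of $h(X(t))$ is a linear combination of elements of $\cO$, with coefficients that depend only on the input. If the states are equivalent at the left endpoint, the analytic function $[h]$ has a zero Taylor series there and vanishes on the whole interval.

(iii) The input is analytic, because $\hat X$ solves the ideal loop. By (ii) and Eq.~\eqref{eq:inO}, $k(t,\hat X)=k(t,X)$. For global existence, note that $z_i\ge0$ is preserved at non-actuated nodes because $b>0$. The function
\[
V=\sum_{i\notin\cC}\bigl[\tfrac12(x_i^2+y_i^2)+z_i\bigr]
\]
satisfies $\dot V=\sum_{i\notin\cC}[y_i(My)_i+b-cz_i]$. The $y_j$ with $j\in\cC$ are bounded by Eq.~\eqref{eq:error}, so $\dot V\le{\rm const}\,(1+V)$. None of the cascade coordinates can therefore diverge in finite time.
\end{proof}

The theorem gives a control strategy: probe briefly, choose any model trajectory that reproduces the record, and apply the flat law computed on that model. Every actuated node then obeys Eq.~\eqref{eq:error}, and the control propagates to the other nodes exactly as it would with full measurement. The model may be wrong about those other nodes without affecting the input.

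\subsection{Control performance in the presence of noise}

The preceding strategy ignores the sensor after time $\tau$, so it cannot reject disturbances. We therefore repeat the probing, alternating observation and control as in Ref.~\cite{Shim}. We also reduce the amplitude as the error decreases, in the spirit of the zooming schemes of quantized control \cite{Brockett}. The difficulty is that observability may be lost as the amplitude tends to zero.

\begin{theorem}\label{th:robust}
Let the connected graph, $d>0$, $\cC$ and $s$ be arbitrary, and assume (H1) and (H2). Let $K$ be a compact set of initial states in the basin of $X^\circ$ for the ideal loop. There are $A,\Gamma,\eta_0>0$ such that, for each $\eta\in[0,\eta_0]$, a controller using only $Y$ ensures
\begin{equation}
|X-X^\circ|+|u-u^\circ|\le A\bigl(e^{-\Gamma t}+\sqrt\eta\bigr)
\label{eq:main}
\end{equation}
for all $t\ge0$, all $X(0)\in K$ and all noises of amplitude at most $\eta$.
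\end{theorem}

\begin{proof}
Let $\Phi(t)$ be the fundamental matrix of the open-loop variational equation $\dot\Delta=DF(X^\circ)\Delta$, with $\Phi(0)=I$. Let $\Phi_{\rm c}$ be the monodromy matrix of the ideal loop at $X^\circ$. Define $\cW$ as the subspace of vectors $\Delta_0$ for which the $x_j$ component of $\Phi(t)\Delta_0$ vanishes identically for every $j\in\cC$.

\emph{Step 1: perturbations in $\cW$ decay without feedback.}
Along such a perturbation, for $j\in\cC$,
\begin{equation}
\Delta y_j=-\Delta z_j,\qquad \Delta\dot z_j=(x_j^\circ-c)\Delta z_j .
\label{eq:W}
\end{equation}
If all nodes are actuated, we also have $\Delta\dot y=M\Delta y$, and so $M\Delta y=(x^*(t)-c)\Delta y$. A nonzero solution would confine $x^*(t)-c$ to the finite spectrum of $M$. Then $x^*$ would be constant, and by Eq.~\eqref{eq:star} so would the periodic function $\yD$. Hence $\cW=\{0\}$.

Otherwise, Eq.~\eqref{eq:W} and (H2) make the actuated components decay exponentially. The remaining components obey a periodic linear system forced by the $\Delta y_j$. Its homogeneous part is a diagonal block of the linearized cascade, and is exponentially stable by (H1). In both cases $\Phi(t)\to0$ on $\cW$.

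We can thus fix an integer $J\ge1$ such that, with $T'=(J+1)T$,
\begin{equation}
\|\Phi_{\rm c}^J\Phi(T)\|\le\tfrac18,\qquad \|\Phi(T')|_{\cW}\|\le\tfrac18 .
\label{eq:J}
\end{equation}
A \emph{cycle} of amplitude $\eps$ consists of the input $u^\circ+\eps p$ on $[0,T]$, followed by the law \eqref{eq:ideal} on $[T,T']$. Cycles always begin at multiples of $T$, and the clock of $p$ is reset each time.

The noise-free cycle map $\Pi_\eps(\xi)$ is smooth near $(\eps,\xi)=(0,X^\circ(0))$. The map $\Pi_0$ fixes $X^\circ(0)$ and has derivative $\Phi_{\rm c}^J\Phi(T)$ there. For all small $|\eps|$, $\Pi_\eps$ is therefore a contraction of a fixed ball $\mathcal B$ about $X^\circ(0)$. Its fixed point $\xi_\eps$ is smooth in $\eps$, with $\xi_0=X^\circ(0)$.

\emph{Step 2: all other perturbations are visible at first order in $\eps$.}
Let $X^\eps(t)$, $0\le t\le T$, be the solution from $\xi_\eps$ with input $u^\circ+\eps p$. For this input, let $H_\eps:\R^{3N}\to L^2(0,T)$ be the derivative at $\xi_\eps$ of the map from the initial state to the record $y_s$. It has an expansion $H_\eps=H_0+\eps H'+O(\eps^2)$. We claim that there is $\sigma>0$ such that, for all small $\eps>0$,
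\begin{equation}
\|H_\eps\Delta\|\le\sigma\eps|\Delta|\ \Longrightarrow\ |\Phi(T')\Delta|\le\tfrac14|\Delta| .
\label{eq:key}
\end{equation}

If not, there are $\eps_l\to0$ and unit vectors $\Delta_{(l)}\to\Delta_0$ with $\|H_{\eps_l}\Delta_{(l)}\|=o(\eps_l)$ and $|\Phi(T')\Delta_0|\ge\frac14$. Dividing by $\eps_l$ gives $H_0\Delta_{(l)}/\eps_l\to-H'\Delta_0$. The range of $H_0$ is finite dimensional and hence closed, so
\begin{equation}
H_0\Delta_1+H'\Delta_0=0
\label{eq:range}
\end{equation}
for some vector $\Delta_1$. We show that this forces $\Delta_0\in\cW$, which contradicts Eq.~\eqref{eq:J}.

Let $\Delta^\eps(t)$ solve the variational equation along $X^\eps$, starting from $\Delta_0+\eps\Delta_1$. For a function $h(t,X)$, define $\varphi_0(h)$ and $\varphi_1(h)$ by
\[
\nabla h(t,X^\eps)\cdot\Delta^\eps=\varphi_0(h)+\eps\varphi_1(h)+O(\eps^2).
\]
Take $\cL$ and $h_k$ from Lemma~\ref{lem:echo} with $v=u^\circ$. The time derivative of the left-hand side is $\nabla(\cL h+\eps\sum_jp_j\partial_{z_j}h)\cdot\Delta^\eps$. At order $\eps$ this reads
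\begin{equation}
\frac{\rm d}{{\rm d}t}\varphi_1(h_k)=\varphi_1(h_{k+1})+\sum_{j\in\cC}p_j\,\varphi_0(\partial_{z_j}h_k).
\label{eq:phi}
\end{equation}
Put $P=\partial_\eps X^\eps|_{\eps=0}$ and $Q=\partial_\eps\Delta^\eps|_{\eps=0}$. They satisfy
\begin{align*}
\dot P&=DF(X^\circ)P+Gp,\\
\dot Q&=DF(X^\circ)Q+D^2F(P,\Delta^0).
\end{align*}
Since $u^\circ$ is a polynomial in $(X_{\rm D},X^\circ)$, the vector $Z=(X_{\rm D},X^\circ,P,\Delta^0,Q)$ solves a polynomial system that is affine in $p$. Its dimension is $12N+3<n$, and each $\varphi$ in Eq.~\eqref{eq:phi} is a polynomial in $Z$.

Equation~\eqref{eq:range} states that $\varphi_1(h_0)\equiv0$. By Lemma~\ref{lem:probe} and induction on $k$, Eq.~\eqref{eq:phi} gives $\varphi_1(h_k)\equiv0$ and $\varphi_0(\partial_{z_j}h_k)\equiv0$ for all $k$ and all $j\in\cC$. For $k=r_j+3$, Eq.~\eqref{eq:e1} shows that the $x_j$ component of $\Delta^0(t)=\Phi(t)\Delta_0$ vanishes on $[0,T]$. By analyticity it vanishes for all $t$. Thus $\Delta_0\in\cW$, and Eq.~\eqref{eq:key} is proved.

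\emph{Step 3: one cycle with one sensor.}
Let $\pi_\eps$ be the orthogonal projection onto the span of the right singular vectors of $H_\eps$ whose singular values are at most $\sigma\eps$. Let $E_\eps$ be the pseudoinverse of $H_\eps$ with those singular values discarded. Then
\[
E_\eps H_\eps=I-\pi_\eps,\qquad\|E_\eps\|\le(\sigma\eps)^{-1},
\]
and $\|\Phi(T')\pi_\eps\|\le\frac14$ by Eq.~\eqref{eq:key}.

Suppose that the network starts a cycle at $\xi_\eps+\delta$, with $|\delta|\le\eps$ and $\eta\le\eps^2$. The controller applies $u^\circ+\eps p$ on $[0,T]$ and forms the linear estimate
\begin{equation}
\hat\delta=E_\eps\,(Y-y_s^\eps),
\label{eq:filter}
\end{equation}
where $y_s^\eps$ is the record of $X^\eps$. On $[T,T']$ it applies the input of the noise-free cycle started from $\xi_\eps+\hat\delta$.

In the following estimates the implied constants do not depend on $\eps$, $\delta$, $\eta$ or the noise. Taylor's formula and Gr\"onwall's inequality give $Y-y_s^\eps=H_\eps\delta+O(|\delta|^2+\eta)$ in $L^2(0,T)$. Hence
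\[
\hat\delta=(I-\pi_\eps)\delta+\chi,\qquad\chi=O\bigl((|\delta|^2+\eta)/\eps\bigr).
\]
In particular $\hat\delta=O(\eps)$. The input and both trajectories therefore stay within $O(\eps)$ of $u^\circ$ and $X^\circ$ throughout the cycle.

The model ends at $\Pi_\eps(\xi_\eps+\hat\delta)$. The network receives the same input and starts $\delta-\hat\delta=\pi_\eps\delta-\chi$ away from the model. It thus ends at $\xi_\eps+\delta_+$, where
\begin{align*}
\delta_+={}&\bigl[\Phi_{\rm c}^J\Phi(T)+O(\eps)\bigr]\hat\delta\\
&+\bigl[\Phi(T')+O(\eps)\bigr](\pi_\eps\delta-\chi)+O(\eta).
\end{align*}
The terms linear in $\delta$ are bounded by $(\frac18+\frac14+O(\eps))|\delta|$. So there are $\eps_0>0$ and $A_1\ge1$ such that
\begin{equation}
|\delta_+|\le\tfrac12|\delta|+A_1\frac{|\delta|^2+\eta}{\eps},\qquad0<\eps\le\eps_0 .
\label{eq:contract}
\end{equation}

\emph{Step 4: reducing the amplitude.}
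Put $\kappa=1/(8A_1)$. If $|\delta|\le\kappa\eps$ and $\eta\le\kappa^2\eps^2$, then Eq.~\eqref{eq:contract} gives $|\delta_+|\le\frac34\kappa\eps$. Let $A_2$ be a Lipschitz constant of $\eps\mapsto\xi_\eps$ on $[0,\eps_0]$. Choose $\theta\in(0,1)$ close enough to $1$ that $\frac34\kappa+A_2(1-\theta)\le\kappa\theta$. For $\eta\le\kappa^2\eps_0^2$, run cycle number $k=0,1,\dots$ with amplitude
\begin{equation}
\eps_k=\max\bigl\{\eps_0\theta^k,\ \sqrt\eta/\kappa\bigr\}.
\label{eq:schedule}
\end{equation}
Then $\theta\eps_k\le\eps_{k+1}\le\eps_k$. If cycle $k$ starts within $\kappa\eps_k$ of $\xi_{\eps_k}$, the next one starts within
\[
\tfrac34\kappa\eps_k+A_2(1-\theta)\eps_k\le\kappa\eps_{k+1}
\]
of $\xi_{\eps_{k+1}}$. By induction, the left-hand side of Eq.~\eqref{eq:main} is $O(\eps_k)$ during cycle $k$. This is the required bound, with $\Gamma=|\ln\theta|/T'$, provided that cycle $0$ starts within $\kappa\eps_0$ of $\xi_{\eps_0}$.

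\emph{Step 5: initialization.}
Consider first a noise-free protocol with full information. Apply $u=p$ on $[0,\tau]$. The basin is open in $(t,X)$, so for small $\tau$ the solutions from $K$ end in a compact subset of it. Next apply Eq.~\eqref{eq:ideal} until a multiple of $T$ at which all these solutions lie in $\mathcal B$. Finally run enough cycles of amplitude $\eps_0$ to bring all of them within $\kappa\eps_0/2$ of $\xi_{\eps_0}$, at a common time $t_1$.

Let $u^\xi$ be the input that this protocol generates on $[0,t_1]$ from $\xi\in K$. It depends continuously on $\xi$ in the supremum norm. By Theorem~\ref{th:exact}(ii) and Eq.~\eqref{eq:inO}, equivalent states in $K$ generate the same input.

The actual controller applies $p$ on $[0,\tau]$ and selects a state $\hat\xi\in K$ whose noise-free record is closest to $Y$ in $L^2(0,\tau)$. It then applies $u^{\hat\xi}$ until $t_1$. We claim that, for all small $\eta$, the network stays on $[0,t_1]$ within $\kappa\eps_0/2$ of the protocol trajectory issued from its true initial state.

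If not, there is a sequence of counterexamples with $\eta\to0$. By compactness we may assume that $X(0)\to\xi$ and $\hat\xi\to\xi'$ along it. The fitting residual tends to zero, so $\xi$ and $\xi'$ have the same record. They are equivalent by Theorem~\ref{th:exact}(i), and hence $u^{\hat\xi}\to u^{\xi'}=u^\xi$ uniformly. By continuous dependence, both trajectories being compared converge uniformly to the protocol trajectory from $\xi$, which is a contradiction.

This fixes $\eta_0\le\kappa^2\eps_0^2$ and supplies the starting condition of Step~4. States and inputs are uniformly bounded on $[0,t_1]$, so enlarging $A$ extends Eq.~\eqref{eq:main} to all $t\ge0$.
\end{proof}

The controller never differentiates the measurement. After initialization it uses $Y$ only through the $3N$ weighted integrals in Eq.~\eqref{eq:filter}.

For a fully actuated network and the R\"ossler driver of Ref.~\cite{Source}, Eqs.~\eqref{eq:star} and \eqref{eq:main} give, from any prescribed compact set of initial states,
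\begin{equation}
\begin{aligned}
S&=O(\sqrt\eta),\qquad U=\langle u^{*2}\rangle+O(\sqrt\eta),\\
C&=|a-a_{\rm D}|\,\Bigl\langle\sqrt{\yD^2+\dot y_{\rm D}^2}\Bigr\rangle+O(\sqrt\eta),
\end{aligned}
\label{eq:metrics}
\end{equation}
where $\langle\cdot\rangle$ is the period average. The leading term of $C$ is the residual of perfect output tracking, which Ref.~\cite{Source} approaches with a sensor at every node.

The leading term of $U$ depends on neither $d$ nor the graph, so the asymptotic noise-free energy has no weak-coupling singularity. It is also minimal. Along any noise-free solution converging to $X^\circ$, Eq.~\eqref{eq:net} gives $u_j-u^*=\frac{\rm d}{{\rm d}t}(z_j-z^*)+o(1)$. Integration by parts shows that $u^*(u_j-u^*)$ has zero long-time average, and $u_j^2\ge u^{*2}+2u^*(u_j-u^*)$.

\subsection{Network-imposed limit on accuracy}

When the whole state is measured, exponential stability of the ideal loop gives an asymptotic error $O(\eta)$. We now show that the square root in Eq.~\eqref{eq:main} cannot be removed if an unstable Laplacian mode vanishes at the sensors. Let all nodes be actuated. A mode with Laplacian eigenvalue $\mu$ obeys the master stability equation \cite{Pecora}
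\begin{equation}
\dot\psi=\begin{pmatrix}0&-1&-1\\1&a-d\mu&0\\z^*&0&x^*-c\end{pmatrix}\psi .
\label{eq:msf}
\end{equation}

\begin{theorem}\label{th:lower}
Suppose that the complete states of a set of nodes are measured without error. Suppose also that $L$ has an eigenvector $\phi$, with eigenvalue $\mu$, that vanishes on this set, and that Eq.~\eqref{eq:msf} has a solution unbounded on $t\ge0$. Let $\eta>0$, and let $K$ have nonempty interior. If a controller ensures $|X-X^\circ|\le\rho$ for all $t\ge t_0$, all $X(0)\in K$ and all $|w|\le\eta$, then
\begin{equation}
\rho\ge\tfrac12\sqrt\eta .
\end{equation}
\end{theorem}

\begin{proof}
Assume that $4\rho^2<\eta$, and choose $R>2\rho$ with $\rho R+R^2/2\le\eta$. Let $X$ be the controlled trajectory from an interior point of $K$ with $w=0$, and let $u$ be its input. Give node $i$ the perturbation $\Delta_i=\phi_i\psi$, where $\psi$ is an unbounded solution of Eq.~\eqref{eq:msf}. Then $\dot\Delta=DF(X^\circ)\Delta$, and $\Delta$ vanishes at all measured nodes.

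The function $X+\Delta$ solves Eq.~\eqref{eq:noisy} with the same input $u$ and a disturbance that acts only on the $z_i$ equations,
\[
w_i=-(z_i-z^*)\Delta x_i-(x_i-x^*)\Delta z_i-\Delta x_i\Delta z_i .
\]
By the Cauchy--Schwarz inequality,
\[
|w|\le|X-X^\circ|\,|\Delta|+\tfrac12|\Delta|^2 .
\]
Rescale $\psi$ so that $X(0)+\Delta(0)\in K$, and so that $|\Delta|<R$ and $|w|\le\eta$ on $[0,t_0]$. Let $t_2>t_0$ be the first time at which $|\Delta|=R$. On $[t_0,t_2]$ we have $|w|\le\rho R+R^2/2\le\eta$, and we set $w=0$ afterwards.

Up to $t_2$ the two trajectories give the same measurements, so the controller does produce the same input for both. Thus $X+\Delta$ is an admissible controlled trajectory on $[0,t_2]$. Its distance from $X^\circ$ at $t_2$ is at least $R-\rho>\rho$, a contradiction.
\end{proof}

The eigenvector condition holds whenever fewer nodes are measured than the multiplicity of $\mu$. In an unweighted graph it also holds, with $\mu=1$, whenever two unmeasured leaves share a neighbor.

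The instability condition holds, for instance, if $d\mu<a$ and $\yD$ is a sinusoid of small enough amplitude. Indeed, at zero amplitude the matrix in Eq.~\eqref{eq:msf} is block triangular, and its upper $2\times2$ block has positive trace. The resulting Floquet multiplier outside the unit circle persists at small amplitudes.

For such a target on an unweighted star with $d<a$, Theorems~\ref{th:robust} and \ref{th:lower} match. The best guaranteed error is of order $\sqrt\eta$ with one scalar sensor, and it is still of order $\sqrt\eta$ when the complete states of any $N-3$ nodes are measured.

\section{Conclusions}
\label{sec:concl}

We have shown that flatness-based control of a connected network of $y$-coupled R\"ossler oscillators needs only one scalar measurement, in place of $n_{\rm c}$ measurements at $n_{\rm c}/2$ sites. This holds for every size, topology, positive coupling and placement of the sensor and actuators. Without noise, the asymptotic accuracy and energy are those of full-state control. With noise, and under (H1) and (H2), the error is at most of order $\sqrt\eta$, and this exponent is optimal over the class of networks considered.

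These results have limits. The controller needs the graph and the parameters, although small model errors can be absorbed in $w$. Its initialization involves a nonconvex fit. The constants $A$, $\Gamma$ and $\eta_0$ come partly from compactness arguments and are not estimated here. Since $m_i$ is proportional to $d^{r_i}$, they should be expected to deteriorate at weak coupling and in large networks, where additional sensors may remain useful in practice.

We report no simulations. For the period-4 driver of Ref.~\cite{Source}, Theorem~\ref{th:exact} and the fully actuated case of Theorem~\ref{th:robust} need no further check. We have not determined, for that driver, the parameter regions in which partial actuation satisfies (H1) and (H2) or in which Eq.~\eqref{eq:msf} is unstable. Finally, Lemma~\ref{lem:probe} holds for any polynomial dynamics, so extending the approach to other oscillators mainly requires an analogue of Lemma~\ref{lem:echo}.

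\end{document}
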